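# The spectral localizer in a mobility gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loring and Schulz-Baldes showed that the topological index of a gapped lattice Hamiltonian is half the signature of a finite matrix, the spectral localizer. They predicted that this remains true when the gap is filled with Anderson-localized states. We prove the prediction, without spectral flattening, in every dimension and for all strong $\mathbb Z$- and $\mathbb Z_2$-valued invariants. A box of radius of order $\kappa^{-1/2}$ suffices, where $\kappa$ is the tuning parameter, and the failure probability is polynomially small. For Anderson-type potentials we determine the low-lying spectrum: the localizer gap has order $\kappa^{d/(d+1)}$ and obeys a Weibull law. The basic result is a localizer theorem for abstract index pairings with non-invertible operators.

## 1. Introduction

The spectral localizer [Lor] is the operator $\kappa D+K$, where $D$ is built from the position operators and $K$ from the Hamiltonian $H$. Loring and Schulz-Baldes [LS1] proved that its finite-volume signature computes odd index pairings when $H$ is invertible. The gapped theorem has been extended to even pairings [LS2, LSS], $\mathbb Z_2$-pairings [DS], $KK$-theory [Kaa] and unbounded Hamiltonians [SB].

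Strongly disordered insulators have no spectral gap, and they are a principal application of the method. It was announced in [LS1, §1.8] that the localizer gap "still remains open in an Anderson localization regime and thus the method also applies in this regime". To my knowledge, the best results on this claim are the following.

* Lozano Viesca, Schober and Schulz-Baldes [LSS] confirmed it numerically.
* Stoiber [Sto] treated mobility gaps by inserting $\operatorname{sgn}H$ in place of $H$. This yields stability theorems for the invariants, but requires the Fermi projection, whose computation the localizer was designed to avoid.
* Cerjan and Schulz-Baldes [CS] replaced the global gap by a local gap $g_\rho$ in a ball of radius $\rho$. For a homogeneous system their criterion requires $g_\rho\gtrsim\rho^{-1/2}$. A positive density of localized states typically gives $g_\rho\sim\rho^{-d}$.

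Berkolaiko, Shapiro and White [BSW] list the mobility gap case as an open direction.

The standard argument squares the localizer and bounds the cross term in norm, by $O(\kappa)$. In a mobility gap the main term is only of order $\kappa^{2d/(d+1)}$, which is much smaller when $d\ge2$. We show that localization bounds the cross term *relative to the energy*. This resolves the localizer down to energies of order $\kappa$ rather than $\sqrt\kappa$.

### 1.1 Setting

Let $\mathcal H=\ell^2((\mathbb Z+\frac12)^d,\mathcal V)$ with $\dim\mathcal V<\infty$. Let $\gamma_1,\dots,\gamma_d$ be anticommuting self-adjoint unitaries on $\mathcal V$, and put $D=\sum_j\gamma_jX_j$. Then $|D|=|X|\ge\frac12$. Let $K=K^*$ anticommute with every $\gamma_j$ and satisfy
$$\sup_x\sum_y(1+|x-y|)^2\|K(x,y)\|\le v. \tag{1}$$
For random $K$, the constant $v$ is deterministic. Write $L_\kappa=\kappa D+K$, and let $L_{\kappa,\Lambda}$ be its compression to a finite set $\Lambda$. Let $B_\rho=\{x:|x|\le\rho\}$.

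This covers the usual even and odd localizers,
$$\begin{pmatrix}-H&\kappa D_0^*\\ \kappa D_0&H\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\kappa D_0&A\\ A^*&-\kappa D_0\end{pmatrix}. \tag{2}$$
Here $A$ is the off-diagonal block of a chiral Hamiltonian, or $A=H$ if there is no chiral symmetry. The corresponding index operators are
$$T=PGP+1-P\qquad\text{and}\qquad T=\Pi U\Pi+1-\Pi,$$
where $P=1_{H<0}$, $G=D_0|D_0|^{-1}$, $\Pi=1_{D_0>0}$, and $U$ is the polar part of $A$.

We treat two cases together.

* **Case $\mathbb Z$.** The invariant is $\operatorname{Ind}(D,K)=\operatorname{Ind}T$. Its finite-volume version is $\nu(L_{\kappa,\Lambda})=\frac12(\operatorname{Sig}L_{\kappa,\Lambda}-\operatorname{Sig}D_\Lambda)$. In (2), $\operatorname{Sig}D_\Lambda=0$.
* **Case $\mathbb Z_2$.** An on-site antiunitary $\mathcal C$ with $\mathcal C^2=1$ anticommutes with $D$ and $K$, so $iL_{\kappa,\Lambda}$ is real antisymmetric. Then $\operatorname{Ind}(D,K)=\dim\ker T\bmod 2$, and $(-1)^\nu$ is the sign of $\operatorname{Pf}(iL_{\kappa,\Lambda})\operatorname{Pf}(iD_\Lambda)$.

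The physical symmetries supply such a $\mathcal C$ for every $\mathbb Z_2$ entry of the periodic table [DS], so all strong invariants are included. Section 2 defines $\operatorname{Ind}(D,K)$ without reference to (2).

### 1.2 Results

Put $R_\eta=(K-i\eta)^{-1}$. We consider three alternative hypotheses.

**(DL)** $\ker K=0$, and there are $g,\mu,C>0$ and $p\ge1$ such that
$$\|f(K)(x,y)\|\le C|y|^pe^{-\mu|x-y|}$$
for all Borel functions $f$ supported in $[-g,g]$ with $|f|\le1$.

**(FM)** $K$ is random, and for some $s\in(0,1)$ and every $k$,
$$\mathbb E\|R_\eta(x,y)\|^s\le C_k(1+|x-y|)^{-k}\qquad(0<\eta\le1).$$

**(KG)** $d=2$, $K$ is random, $\ker K=0$ almost surely, and for some $\epsilon>0$,
$$\sigma(\eta):=\sup_y\,\eta^2\sum_x|x-y|^2\,\mathbb E\|R_\eta(x,y)\|^2=O(|\log\eta|^{-3-\epsilon})\qquad(\eta\downarrow0).$$

Condition (DL) follows from the deterministic mobility gap of [EGS] when the Fermi energy is not an eigenvalue. Condition (FM) is the fractional moment bound [AM, AG], needed here only at the Fermi energy. It is known, for example, at weak disorder in a gap of the clean model, including suitable potentials whose tails fill that gap [Aiz]. In (KG), $\sigma$ is comparable to the Kubo–Greenwood conductivity at broadening $\eta$, and no exponential decay is assumed.

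**Theorem A.** *Assume (DL), (FM) or (KG). Then, almost surely in the random cases, $\operatorname{Ind}(D,K)$ is defined and there is $\kappa_0>0$ with the following property. For every $0<\kappa<\kappa_0$ and every finite $\Lambda\supset B_\rho$ with $\kappa\rho^2\ge1000\,v$, the matrix $L_{\kappa,\Lambda}$ is invertible and*
$$\nu(L_{\kappa,\Lambda})=\operatorname{Ind}(D,K).$$

The proof also allows other local boundary conditions. For comparison, [LS1] requires $\rho\gtrsim\kappa^{-1}$. The order $\kappa^{-1/2}$ is optimal in $d=2$, as shown at the end of Section 4.

Let $q(\kappa)=\min\operatorname{spec}(\kappa^2D^2+K^2)^{1/2}$ be the quadratic gap of [CLV].

**Theorem B.** *Assume (FM). Let $\beta>0$ be such that*
$$\sup_y\mathbb E\,\eta\operatorname{Im}\operatorname{tr}R_\eta(y,y)\le C\eta^\beta\qquad(0<\eta\le1). \tag{3}$$
*The value $\beta=s$ is always allowed. Then $\kappa_0$ can be chosen so that, for every $\epsilon>0$ and $0<\kappa\le1$,*
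$$\mathbb P(\kappa_0<\kappa)\le C_\epsilon\kappa^{\beta-\epsilon}.$$
*In the range of Theorem A one has $|L_{\kappa,\Lambda}|\ge\frac1{10}\min(q(\kappa),\kappa\rho)$. Moreover,*
$$\mathbb P\big(q(\kappa)<t\kappa^{d/(d+\beta)}\big)\le Ct^{d+\beta}\qquad(0<t,\kappa\le1).$$

For a bounded density of states, $\beta=1$. Choosing $\kappa=1000v\rho^{-2}$ then gives the index from one sample of radius $\rho$, with error probability $O(\rho^{-2+\epsilon})$.

For the last theorem, let $H=H_0+W$ on $\ell^2((\mathbb Z+\frac12)^d,\mathbb C^{n_0})$. Assume that $H_0$ has finite range and commutes with the (possibly magnetic) translations. Let $W$ be diagonal, with entries that are i.i.d. over sites and orbitals and have a bounded, compactly supported density. Take $\mathcal V=\mathbb C^{n_0}\otimes\mathbb C^m$ and $K=H\otimes\gamma_0$, where $\gamma_0,\dots,\gamma_d$ are anticommuting self-adjoint unitaries on $\mathbb C^m$.

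**Theorem C.** *In this model let $d\ge2$ and assume (FM). Suppose that the density of states*
$$n=\lim_{\eta\downarrow0}\pi^{-1}\mathbb E\operatorname{Im}\operatorname{tr}(H-i\eta)^{-1}(y,y)$$
*exists and is positive. Let $\Lambda=\Lambda_\kappa$ be deterministic sets as in Theorem A. As $\kappa\downarrow0$, the eigenvalue counting measure of $\kappa^{-d/(d+1)}L_{\kappa,\Lambda}$ converges in distribution, in the vague topology, to*
$$\frac m2\sum_k(\delta_{t_k}+\delta_{-t_k}).$$
*Here $(t_k)$ is a Poisson process on $(0,\infty)$ with $n\,\omega_{d+1}t^{d+1}$ expected points in $(0,t]$, and $\omega_{d+1}$ is the volume of the unit ball in $\mathbb R^{d+1}$. In particular,*
$$\mathbb P\big(\min\operatorname{spec}|L_{\kappa,\Lambda}|>t\,\kappa^{d/(d+1)}\big)\longrightarrow\exp(-n\,\omega_{d+1}t^{d+1}).$$

We do not decide whether Theorem A holds under the Sobolev condition of [BES] on the Fermi projection alone.

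## 2. An abstract localizer theorem without a gap

In this section $D$ is any invertible self-adjoint operator with compact resolvent, and $K$ is bounded and self-adjoint. In Case $\mathbb Z_2$, all operators in our homotopies anticommute with $\mathcal C$. Put $F=\operatorname{sgn}D$ and $S=\operatorname{sgn}K$. For bounded $B=B^*$ define the form
$$\{D,B\}(\varphi,\psi)=\langle D\varphi,B\psi\rangle+\langle B\varphi,D\psi\rangle\qquad(\varphi,\psi\in\operatorname{Dom}D).$$

**Definition.** The pair $(D,K)$ is *insulating* if $\ker K=0$ and there is a function $\ell:\operatorname{Dom}D\to[0,\infty)$ such that:

* **(I1)** $|\{D,K\}(\psi,\psi)|\le\|K\psi\|\,\ell(\psi)$;
* **(I2)** $|\{D,S\}(\varphi,\psi)|\le\|\varphi\|\,\ell(\psi)$;
* **(I3)** for each $\theta>0$ there is $C_\theta$ with $\ell(\psi)\le\theta\|D\psi\|+C_\theta\|\psi\|$.

Assume this for the rest of the section. Define
$$N_\kappa(\psi)^2=\kappa^2\|D\psi\|^2+\|K\psi\|^2,\qquad \delta(\kappa)=\sup_{\psi\ne0}\frac{\kappa\,\ell(\psi)}{N_\kappa(\psi)}.$$

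**Lemma 1.** *As $\kappa\downarrow0$, the ratio $q(\kappa)/\kappa$ increases to $\infty$ and $\delta(\kappa)$ decreases to $0$. Moreover,*
$$\big|\,\|L_\kappa\psi\|^2-N_\kappa(\psi)^2\big|\le\delta(\kappa)N_\kappa(\psi)^2. \tag{4}$$

*Proof.* Monotonicity follows from that of $N_\kappa(\psi)/\kappa$. If $q(\kappa)/\kappa$ stayed bounded, there would be unit vectors $\psi_k$ with $\|D\psi_k\|$ bounded and $K\psi_k\to0$. Since $D^{-1}$ is compact, a subsequence would converge to a unit vector in $\ker K$, which is impossible.

By (I3), $\delta(\kappa)\le\theta+C_\theta\kappa/q(\kappa)$ for every $\theta$, so $\delta(\kappa)\to0$. Finally, $\|L_\kappa\psi\|^2-N_\kappa(\psi)^2=\kappa\{D,K\}(\psi,\psi)$, and (I1) gives (4). ∎

**Lemma 2.** *The operator $FS+SF$ is compact.*

*Proof.* Let $Q=1_{r<D\le r'}$ with $r>0$. On the finite-dimensional space $\operatorname{Ran}Q$ put $Y=QSQ$ and $Z=DY+YD$. By (I2) and (I3), $Z^2\le c^2D^2$ with $c=\theta+C_\theta/r$. Operator monotonicity of the square root gives $|Z|\le cD$.

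If $Y\psi=y\psi$, then
$$2|y|\langle\psi,D\psi\rangle=|\langle\psi,Z\psi\rangle|\le c\langle\psi,D\psi\rangle.$$
Hence $\|Y\|\le c/2$. Letting $r'\to\infty$, we see that $\|1_{D>r}S1_{D>r}\|\to0$ as $r\to\infty$. Therefore $1_{D>0}S1_{D>0}$ is compact. The same holds for $1_{D<0}S1_{D<0}$, and $FS+SF$ is twice their difference. ∎

### The index as a spectral flow

As in [LSS, DS, BSW], we use spectral flow. Consider norm-continuous paths $A_t$ of bounded self-adjoint Fredholm operators with invertible endpoints. In Case $\mathbb Z$, let $\operatorname{sf}$ be the usual flow [Phi]. In Case $\mathbb Z_2$, let it be the $\mathbb Z_2$-valued flow of the real skew-adjoint path $iA_t$ [CPS].

Both flows are homotopy invariant, additive under concatenation and direct sums, and zero on paths of invertible operators. In finite dimension the first equals $\frac12(\operatorname{Sig}A_1-\operatorname{Sig}A_0)$, and the second records the sign of $\operatorname{Pf}(iA_0)\operatorname{Pf}(iA_1)$. Write $\operatorname{sf}(A_0,A_1)$ for the flow along a straight segment.

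By Lemma 2, $((1-t)F+tS)^2=(1-t)^2+t^2$ modulo compact operators. We may therefore define
$$\operatorname{Ind}(D,K)=\operatorname{sf}(F,S).$$

This agrees with Section 1.1. Indeed, the segment is invertible for $t\ne\frac12$. The space $\ker(F+S)$ reduces $F$ and $S$, and it is the sum of
$$\mathcal N_\pm=\{\psi:S\psi=\pm\psi=-F\psi\}.$$
On this space the segment equals $(2t-1)S$, and on its complement the segment is invertible. So the flow is $\dim\mathcal N_+-\dim\mathcal N_-$ in Case $\mathbb Z$. In Case $\mathbb Z_2$, $\mathcal C$ exchanges $\mathcal N_\pm$ and the flow is $\dim\mathcal N_+\bmod2$.

For the two localizers (2), Lemma 2 says that $[P,G]$, respectively $[\Pi,U]$, is compact. Thus $T$ is Fredholm. The space $\mathcal N_+$ consists of the vectors $(\varphi,-G\varphi)$, respectively $(U\varphi,\varphi)$, with $\varphi\in\ker T$. Likewise $\mathcal N_-\cong\ker T^*$.

### The infinite-volume localizer

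Call $(\kappa,B)$ *regular* if $\kappa>0$, $B=B^*$ is bounded, and $\kappa D+B$ is injective. With $b=(1+\kappa|D|)^{-1/2}$, put
$$\mathcal A(\kappa,B)=\kappa Db^2+bBb.$$
This is a compact perturbation of $F$ and depends norm-continuously on $(\kappa,B)$.

If $\mathcal A(\kappa,B)\varphi=0$, then $b\varphi$ is orthogonal to $(\kappa D+B)\chi$ for every eigenvector $\chi$ of $D$. These vectors span a core, so $b\varphi\in\ker(\kappa D+B)$. Hence $\mathcal A(\kappa,B)$ is invertible for regular pairs, and
$$\iota(\kappa,B):=\operatorname{sf}(F,\mathcal A(\kappa,B))$$
is constant along paths of regular pairs.

Suppose $B=QBQ$ for a finite-rank projection $Q$ commuting with $D$ (and with $\mathcal C$). The segment defining $\iota$ is invertible on $\operatorname{Ran}(1-Q)$. Congruence by a positive matrix preserves signatures and Pfaffian signs. Therefore
$$\iota(\kappa,B)=\nu\big((\kappa D+B)|_{\operatorname{Ran}Q}\big). \tag{5}$$

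**Proposition 3.** *If $\delta(\kappa)\le\frac12$, then $(\kappa,K)$ is regular and $\iota(\kappa,K)=\operatorname{Ind}(D,K)$.*

*Proof.* **Step 1: deforming $K$ to its sign.** Let $k=\|K\|$ and $K_t=(1-t)K+tkS$ for $t\in[0,1]$. Then $|K_t|=(1-t)|K|+tk$. Consequently $\|K\psi\|\le\|K_t\psi\|$ and
$$|\{D,K_t\}(\psi,\psi)|\le\big((1-t)\|K\psi\|+tk\|\psi\|\big)\ell(\psi)\le\sqrt2\,\|K_t\psi\|\,\ell(\psi).$$
It follows that
$$\|(\kappa D+K_t)\psi\|^2\ge(1-\sqrt2\,\delta(\kappa))\big(\kappa^2\|D\psi\|^2+\|K_t\psi\|^2\big).$$
All pairs $(\kappa,K_t)$ are thus regular, and $\iota(\kappa,K)=\iota(\kappa,kS)$.

The same applies to every smaller $\kappa$. So $(\kappa',cS)$ is regular on the connected set $\{c>0,\ 0<\kappa'/c\le\kappa/k\}$. Hence $\iota(\kappa,K)=\iota(\varepsilon,S)$ for all small $\varepsilon>0$.

**Step 2: asymptotic anticommutation.** We claim that for every $f\in C([-\infty,\infty])$,
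$$\|f(\varepsilon D)S-Sf(-\varepsilon D)\|\to0\qquad(\varepsilon\downarrow0). \tag{6}$$
The functions satisfying (6) form a closed unital algebra. For $f(x)=(x\mp i)^{-1}$, the matrix element of the operator in (6) between $\varphi$ and $\psi$ is
$$-\varepsilon\{D,S\}\big((\varepsilon D\pm i)^{-1}\varphi,\ (-\varepsilon D\mp i)^{-1}\psi\big).$$
By (I2) and (I3), the norm is at most $\theta+C_\theta\varepsilon$ for every $\theta$. So the algebra contains $C_0(\mathbb R)$.

It remains to treat $f=(1-\chi)\operatorname{sgn}$, where $\chi\in C_c(\mathbb R)$ is even and equals $1$ near $0$. The operator in (6) is then
$$(1-\chi(\varepsilon D))(FS+SF)+[\chi(\varepsilon D),S]F.$$
The first term tends to zero by Lemma 2, because $1-\chi(\varepsilon D)\to0$ strongly. The second tends to zero by the $C_0$ case. This proves (6). The convergence is uniform on compact sets of functions, since the maps involved are uniformly bounded.

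**Step 3: computing $\iota(\varepsilon,S)$.** For $t\in[0,1]$ set
$$f_t(x)=\frac{(1-t)x}{1+|x|},\qquad b_t=(1-|f_t|)^{1/2},\qquad Y_t=f_t(\varepsilon D)+b_t(\varepsilon D)\,S\,b_t(\varepsilon D).$$
The function $f_t$ is odd and $b_t$ is even. By (6),
$$Y_t^2=(f_t^2+b_t^4)(\varepsilon D)+o(1)$$
uniformly in $t$. Since $f_t^2+b_t^4\ge\frac12$, every $Y_t$ is invertible for small $\varepsilon$.

Now $Y_0=\mathcal A(\varepsilon,S)$, $Y_1=S$, and $Y_t-((1-t)F+tS)$ is compact. Linear interpolation between these two paths is therefore a Fredholm homotopy. It gives
$$\operatorname{sf}(F,S)=\operatorname{sf}(F,Y_0)+\operatorname{sf}(t\mapsto Y_t)=\iota(\varepsilon,S).\qquad∎$$

**Theorem D.** *Let $(D,K)$ be insulating. Suppose that $K$ preserves $\operatorname{Dom}D$ and $V=DK+KD$ is bounded. If $\delta(\kappa)\le\frac12$, as holds for all small $\kappa$, and*
$$\kappa\rho\ge4\|K\|+2\|V\|\|D^{-1}\|,$$
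*then the compression of $L_\kappa$ to $\operatorname{Ran}1_{|D|\le\rho}$ is invertible, and its invariant $\nu$ equals $\operatorname{Ind}(D,K)$.*

*Proof.* Let $Q=1_{|D|\le\rho}$. From $K-QKQ=(1-Q)K+QK(1-Q)$ and $DK=V-KD$ we get
$$\|(K-QKQ)\psi\|\le\rho^{-1}\big(\|DK\psi\|+\|K\|\|D\psi\|\big)\le\tfrac12\kappa\|D\psi\|.$$
By (4), $\|L_\kappa\psi\|\ge\kappa\|D\psi\|/\sqrt2$. So the segment from $K$ to $QKQ$ is regular. Apply Proposition 3 and (5). ∎

## 3. Localization implies the insulating property

We return to the lattice. Put $V_j=[X_j,K]$ and $V=DK+KD=\sum_j\gamma_jV_j$. By (1) and the Schur test, $K$, $V_j$ and $V$ have norm at most $v$. In particular, $K$, $e^{itK}$ and $R_\eta$ preserve $\operatorname{Dom}D$.

**Lemma 4.** *Under (DL), the pair $(D,K)$ is insulating with $\ell(\psi)=C\||X|^{1/2}\psi\|$.*

*Proof.* Property (I3) is clear. Since also $\|f(K)(x,y)\|\le1$, we may raise the bound in (DL) to the power $1/(2p)$. The Schur test then gives a constant $M$ with
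$$\|[X_j,f(K)]\,|X|^{-1/2}\|\le M \tag{7}$$
for all $f$ allowed in (DL). In particular, these operators $f(K)$ preserve $\operatorname{Dom}D$.

Write $S=h(K)+f(K)$ with $h\in C_c^\infty(\mathbb R)$ and such an $f$. The commutator $[X_j,h(K)]$ is bounded, by Fourier inversion and $\|[X_j,e^{itK}]\|\le v|t|$. The form $\{D,S\}$ is represented by $\sum_j\gamma_j[X_j,S]$, so (I2) follows.

For (I1) we use a time average, in the spirit of [BES, EGS]. Let $P_0=1_{|K|\le g}$ and $U_t=e^{itK}P_0$. On $\operatorname{Dom}D$ consider the symmetric operator
$$X_j(t)=U_t^*X_jU_t=P_0X_j+U_t^*[X_j,U_t].$$
By (7), $\|(X_j(t)-X_j(0))\psi\|\le2M\||X|^{1/2}\psi\|$. For $\varphi,\psi\in\operatorname{Dom}D$ put
$$a(t)=\langle U_t\varphi,V_jU_t\psi\rangle=\langle X_j(t)\varphi,K\psi\rangle-\langle K\varphi,X_j(t)\psi\rangle.$$
The function $ia(t)$ is the derivative of the bounded function $\langle\varphi,X_j(t)\psi\rangle$. Hence $a$ has time average zero, and
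$$|a(0)|\le\sup_t|a(0)-a(t)|\le2M\big(\||X|^{1/2}\varphi\|\|K\psi\|+\|K\varphi\|\||X|^{1/2}\psi\|\big).$$
Since $\|(1-P_0)\psi\|\le\|K\psi\|/g$, we also have
$$|\langle\varphi,V_j\psi\rangle-a(0)|\le\frac vg\big(\|K\varphi\|\|\psi\|+\|\varphi\|\|K\psi\|\big).$$
Take $\varphi=\gamma_j\psi$, so that $\|K\varphi\|=\|K\psi\|$, and sum over $j$. This gives (I1). ∎

The next criterion involves only the resolvent at the Fermi energy. For $0<\alpha\le1$ define
$$M_\alpha=\sum_j\int_{\mathbb R}\big\|[X_j,R_\eta]\,|X|^{-\alpha}\big\|\,d\eta.$$
The integrand is even in $\eta$, because $R_{-\eta}=-\gamma_1R_\eta\gamma_1$. Also $\|[X_j,R_\eta]\|\le v\eta^{-2}$, so only small $\eta$ matter for convergence.

**Lemma 5.** *If $\ker K=0$ and $M_1<\infty$, then $(D,K)$ is insulating with*
$$\ell(\psi)=\sum_j\int_{\mathbb R}\|[X_j,R_\eta]\psi\|\,d\eta.$$

*Proof.* For small $\eta_0$, the range $|\eta|<\eta_0$ contributes at most $\theta\|D\psi\|$ to $\ell(\psi)$. The rest contributes at most $2dv\|\psi\|/\eta_0$. This proves (I3).

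On $\operatorname{Dom}D$ we have
$$R_{-\eta}VR_\eta=DR_\eta+R_{-\eta}D=\sum_j\gamma_j[X_j,R_\eta]. \tag{8}$$
The operator $S$ is the strong limit of $\pi^{-1}\int_{\epsilon<|\eta|<1/\epsilon}R_\eta\,d\eta$ as $\epsilon\downarrow0$. Integrating (8) proves (I2).

Let $u_\eta=-i\eta R_\eta$. Then $u_\eta\to1$ as $|\eta|\to\infty$. Because $\ker K=0$, we have $u_\eta\to0$ strongly as $\eta\to0$. Using $\partial_\eta u_\eta=-iKR_\eta^2$, we compute
$$\partial_\eta\langle u_\eta\psi,Vu_\eta\psi\rangle=2\operatorname{Re}\big\langle\eta R_\eta K\psi,\ R_{-\eta}VR_\eta\psi\big\rangle.$$
By (8) and $\|\eta R_\eta\|\le1$, the right side has modulus at most $2\|K\psi\|\sum_j\|[X_j,R_\eta]\psi\|$. Integrating over both half-lines gives $2|\langle\psi,V\psi\rangle|\le2\|K\psi\|\ell(\psi)$, which is (I1). ∎

**Lemma 6.** *Under (FM), $\ker K=0$ almost surely and $M_{1/2}$ has finite moments of all orders. Under (KG), $\mathbb EM_1<\infty$.*

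*Proof.* Assume (FM). The projection onto $\ker K$ is the strong limit of $-i\eta R_\eta$, and $\mathbb E\|\eta R_\eta(x,y)\|^s\to0$. By Fatou's lemma this projection vanishes almost surely.

Decomposing the operator into its diagonals gives
$$\|[X_j,\eta R_\eta]\,|X|^{-1/2}\|\le\sum_{z\in\mathbb Z^d}|z|\,\Xi_z,\qquad \Xi_z=\sup_y|y|^{-1/2}\|\eta R_\eta(y+z,y)\|.$$
Let $p>2d$ and $0<\eta\le1$. Since $\|\eta R_\eta\|\le1$,
$$\mathbb E\,\Xi_z^p\le\sum_y|y|^{-p/2}\,\mathbb E\|\eta R_\eta(y+z,y)\|^s\le C_{p,k}\,\eta^s(1+|z|)^{-k}.$$
Take $k>p(d+1)$. By Minkowski's inequality, $\|[X_j,R_\eta]|X|^{-1/2}\|$ has $L^p(\mathbb P)$-norm $O(\eta^{s/p-1})$. This is integrable at $0$, so $M_{1/2}\in L^p(\mathbb P)$.

Now assume (KG), and let $0<\eta\le\frac12$. Since $d=2$,
$$\mathbb E\big\|[X_j,R_\eta]\,|X|^{-1}1_{|X|\le\eta^{-2}}\big\|_{\rm HS}^2\le C\eta^{-2}\sigma(\eta)\sum_{|y|\le\eta^{-2}}|y|^{-2}\le C\eta^{-2}\sigma(\eta)|\log\eta|.$$
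The part with $|X|>\eta^{-2}$ has norm at most $v$. Therefore
$$\mathbb EM_1\le C+C\int_0^{1/2}\sqrt{\sigma(\eta)|\log\eta|}\ \frac{d\eta}\eta<\infty.\qquad∎$$

Since $M_1\le\sqrt2M_{1/2}$, each of our three hypotheses makes $(D,K)$ insulating, almost surely in the random cases.

## 4. Finite volume: proofs of Theorems A and B

**Lemma 7.** *Let $(D,K)$ be insulating, $\delta(\kappa)\le\frac12$, and $\kappa\rho^2\ge1000v$. Let $K'$ be self-adjoint, anticommute with the $\gamma_j$, and satisfy (1). Suppose $K'(x,y)=K(x,y)$ for $x,y\in B_\rho$. Then $L'=\kappa D+K'$ satisfies*
$$\kappa\|D\psi\|\le4\|L'\psi\|,\qquad\|L'\psi\|\ge\tfrac1{10}\min(q(\kappa),\kappa\rho)\,\|\psi\|.$$

*Proof.* Let $\chi(x)$ equal $1$ for $|x|\le\rho/4$, equal $0$ for $|x|\ge\rho/2$, and be linear in $|x|$ in between. For lattice points $x,y$,
$$\frac{|\chi(x)-\chi(y)|}{|y|}\le\frac{64|x-y|^2}{\rho^2}.$$
For $|y|\ge\rho/8$ this follows from the Lipschitz bound $4/\rho$. For $|y|<\rho/8$, use in addition that $|y|\ge\frac12$ and that the left side vanishes unless $|x-y|>\rho/8$.

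The kernel of $(K'-K)\chi$ vanishes unless $|x-y|>\rho/2$. The Schur test now gives
$$\|[K',\chi]\,|X|^{-1}\|\le64v\rho^{-2},\qquad\|(K'-K)\chi\,|X|^{-1}\|\le16v\rho^{-2}.$$

Put $\psi_1=\chi\psi$, $\psi_2=\psi-\psi_1$, $a=\kappa\|D\psi\|$ and $b=\|L'\psi\|$. These bounds show that $\|L_\kappa\psi_1\|$ and $\|L'\psi_2\|$ are both at most $b+0.08a$.

By (4), $\|L_\kappa\psi_1\|^2\ge\frac12N_\kappa(\psi_1)^2$. Since $\psi_2$ is supported in $|x|\ge\rho/4$,
$$\|L'\psi_2\|^2\ge\kappa^2\|D\psi_2\|^2-\kappa v\|\psi_2\|^2\ge\tfrac12\kappa^2\|D\psi_2\|^2.$$
Thus $N_\kappa(\psi_1)$ and $\kappa\|D\psi_2\|$ are both at most $\sqrt2(b+0.08a)$. Their sum is at least $a$, which gives $a\le4b$. Each is therefore at most $2b$, and
$$\|\psi\|\le\|\psi_1\|+\|\psi_2\|\le\frac{2b}{q(\kappa)}+\frac{8b}{\kappa\rho}.\qquad∎$$

**Proof of Theorem A.** By Section 3 the pair $(D,K)$ is insulating, so its index is defined. By Lemma 1, choose $\kappa_0$ such that $\delta(\kappa)\le\frac12$ for $\kappa<\kappa_0$. Lemma 7 applies to every operator on the segment from $K$ to $1_\Lambda K1_\Lambda$. Hence $L_{\kappa,\Lambda}$ is invertible. By (5) and Proposition 3,
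$$\nu(L_{\kappa,\Lambda})=\iota(\kappa,1_\Lambda K1_\Lambda)=\iota(\kappa,K)=\operatorname{Ind}(D,K).\qquad∎$$

In this proof, $1_\Lambda K1_\Lambda$ may be replaced by any $K'$ as in Lemma 7 that is supported on $\Lambda$ and, in Case $\mathbb Z_2$, anticommutes with $\mathcal C$. This covers other local boundary conditions.

**Proof of Theorem B.** We have
$$\eta\operatorname{Im}\operatorname{tr}R_\eta(y,y)=\sum_x\|\eta R_\eta(x,y)\|_{\rm HS}^2\le C\sum_x\|\eta R_\eta(x,y)\|^s,$$
so (FM) implies (3) with $\beta=s$.

Suppose $q(\kappa)<\eta\le1$, and put $r=\eta/\kappa$. There is then a unit vector $\psi$ with $\||X|\psi\|<r$ and $\|(K-i\eta)\psi\|^2<2\eta^2$. The first inequality gives $\|1_{B_{2r}}\psi\|^2>\frac34$. Writing $\psi=R_\eta(K-i\eta)\psi$, we find $\|1_{B_{2r}}\eta R_\eta\|^2>\frac38$.

By (3), $\mathbb E\|1_{B_{2r}}\eta R_\eta\|_{\rm HS}^2\le Cr^d\eta^\beta$. Markov's inequality yields
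$$\mathbb P(q(\kappa)<\eta)\le C(\eta/\kappa)^d\eta^\beta. \tag{9}$$
Taking $\eta=t\kappa^{d/(d+\beta)}$ proves the last assertion of the theorem.

The function $\ell$ of Lemma 5 satisfies $\ell(\psi)\le M_{1/2}\|D\psi\|^{1/2}\|\psi\|^{1/2}$. Therefore $\delta(\kappa)\le M_{1/2}(\kappa/q(\kappa))^{1/2}$, and we may take
$$\kappa_0=\sup\{\kappa\le1:q(\kappa)\ge4M_{1/2}^2\kappa\}.$$
For $0<\epsilon'<1$,
$$\mathbb P(\kappa_0<\kappa)\le\mathbb P(4M_{1/2}^2>\kappa^{-\epsilon'})+\mathbb P(q(\kappa)<\kappa^{1-\epsilon'}).$$
The first term decays faster than every power of $\kappa$, by Lemma 6. The second is $O(\kappa^{\beta-(d+\beta)\epsilon'})$, by (9). The lower bound on $|L_{\kappa,\Lambda}|$ is Lemma 7. ∎

**Optimality of the box size.** Let $d=2$, let $H$ have finite range and a spectral gap, and take $\Lambda=B_\rho$. The operator $H-H_\Lambda\oplus H_{\Lambda^c}$ has rank $O(\rho)$, so $H_\Lambda$ has $O(\rho)$ eigenvalues in the gap.

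If $\operatorname{dist}(E,\operatorname{spec}H_\Lambda)>\kappa\rho$, the term $\kappa D_\Lambda$ can be switched off in the even localizer of $H-E$ without losing invertibility. The signature is then zero. This happens for all $E$ in the gap outside a set of measure $O(\kappa\rho^2)$, whatever the Chern number. So a lower bound on $\kappa\rho^2$ is necessary.

## 5. Proof of Theorem C

We compare the localizer with one that can be diagonalized exactly, and then follow Minami's scheme [Min]. For joint energy and position statistics of the Anderson model itself, see [KN].

We use two standard estimates. They hold for $W$ plus an arbitrary deterministic self-adjoint operator, with constants depending only on the density of the potential [Min, CGK].

* **Spectral averaging.** For a basis vector $e$ carrying one of the random variables, $\mathbb E\operatorname{Im}\langle e,(H-i\eta)^{-1}e\rangle\le C$ for all $\eta>0$.
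* **Minami's estimate.** For a matrix of size $N$, the number $k$ of eigenvalues in an interval $I$ satisfies $\mathbb E\,k(k-1)\le C(N|I|)^2$.

Define the length and energy scales
$$r=\kappa^{-1/(d+1)},\qquad\tau=\kappa r=r^{-d}.$$
Since $d\ge2$, we have $\rho/r\to\infty$. Partition the lattice into cubes $b$ of side $a=\lfloor r^{1/2}\rfloor$, with centers $c_b$. Call a site *interior* if its distance from the complement of its cube exceeds $w=r^{1/4}$. The fraction of other sites is $O(w/a)$, which tends to zero.

Let $H_b$ be the restriction of $H$ to $b$, and set
$$K'=\bigoplus_bH_b\otimes\gamma_0,\qquad D'=\bigoplus_b\gamma\cdot c_b,\qquad L'=\kappa D'+K'.$$
The operators $D'$ and $K'$ anticommute exactly. Each eigenvalue $E$ of $H_b$ therefore gives the eigenvalues
$$\pm\sqrt{E^2+\kappa^2|c_b|^2} \tag{10}$$
of $L'$, each with multiplicity $m/2$.

Also put $\tilde K=1_\Lambda K1_\Lambda$ and $\tilde L=\kappa D+\tilde K$. The spectra of $\tilde L$ and $L_{\kappa,\Lambda}$ agree in $(-\kappa\rho,\kappa\rho)$, and $\kappa\rho/\tau\to\infty$. So it suffices to study $\tilde L/\tau$. Write $R'_\eta$ and $\tilde R_\eta$ for the resolvents of $K'$ and $\tilde K$.

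**Step 1: comparing resolvents.** Fix $\theta\ne0$ and let $\eta=\theta\tau$. For large $r$, the operator $K-K'$ annihilates vectors supported within distance $w/2$ of an interior site $y$. We have
$$R'_\eta-R_\eta=R'_\eta(K-K')R_\eta,\qquad\|R_\eta(x,y)\|^2\le|\eta|^{s-2}\|R_\eta(x,y)\|^s.$$
Since $|\eta|^{-1}$ grows polynomially in $r$, (FM) gives, uniformly in interior $y$,
$$\mathbb E\|(R'_\eta-R_\eta)1_y\|_{\rm HS}^2=O(r^{-k})\quad\text{for every }k. \tag{11}$$
The same estimate holds for $\tilde R_\eta$ in place of $R'_\eta$ when $|y|\le\rho/2$.

Fix $J>1$, and let $Q$ project onto the cubes with $|c_b|\le Jr$. At every site $y$ of these cubes, spectral averaging bounds $\mathbb E\|\tau R'_{-\tau}1_y\|_{\rm HS}^2$ and $\mathbb E\|\tau\tilde R_{-\tau}1_y\|_{\rm HS}^2$ by $C\tau$. Use this at the non-interior sites and (11) at the others. Taking adjoints, we obtain
$$\mathbb E\|Q\,\tau(\tilde R_\tau-R'_\tau)\|_{\rm HS}^2\le C_J\,r^d\tau\,\frac wa+o(1)\longrightarrow0. \tag{12}$$

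**Step 2: the Poisson limit for $L'$.** Consider the measure
$$\mu_\kappa=(\tau a^d)^{-1}\,\mathbb E\sum_{E\in\operatorname{spec}H_b}\delta_{|E|/\tau}$$
on $[0,\infty)$. By translation covariance it does not depend on $b$. Using (11) at interior sites and spectral averaging at the others, we get for each $\theta>0$
$$\int\frac{\theta\,d\mu_\kappa(t)}{t^2+\theta^2}=a^{-d}\,\mathbb E\operatorname{Im}\operatorname{Tr}(H_b-i\theta\tau)^{-1}\longrightarrow\pi n=\int_0^\infty\frac{2n\theta\,dt}{t^2+\theta^2}.$$
The functions $(1+t^2)/(t^2+\theta^2)$ include the constant $1$. By uniqueness of the Stieltjes transform they span a dense subspace of $C([0,\infty])$. Hence $\mu_\kappa\to2n\,dt$ vaguely.

The point processes
$$\xi_b=\sum_{E\in\operatorname{spec}H_b}\delta_{(c_b/r,\,|E|/\tau)}$$
on $\mathbb R^d\times[0,\infty)$ are independent. Since $\tau a^d=(a/r)^d$, the mean measure of $\sum_b\xi_b$ converges vaguely to $2n\,dx\,dt$.

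Let $k_b$ be the number of points of $\xi_b$ in a fixed bounded set. Then $\sup_b\mathbb Ek_b\to0$, and Minami's estimate gives
$$\sum_b\mathbb E\,k_b(k_b-1)\le C(r/a)^d(\tau a^d)^2\longrightarrow0.$$
By the Poisson limit theorem for superpositions of independent, uniformly rare point processes [DV, §11.2], $\sum_b\xi_b$ converges to the Poisson process of intensity $2n\,dx\,dt$.

A half-ball of radius $t$ has mass $n\,\omega_{d+1}t^{d+1}$ for this intensity. By (10), the eigenvalue process of $L'/\tau$ has the limit stated in the theorem.

**Step 3: comparing the localizers.** Work on the event $\delta(\kappa)\le\frac12$, whose probability tends to one. For unit vectors $f,f'$ put
$$u=\tau(\tilde L-i\tau)^{-1}f,\qquad u'=\tau(L'+i\tau)^{-1}f',$$
$$h=\tau^{-1}(\tilde K-i\tau)u,\qquad h'=\tau^{-1}(K'+i\tau)u'.$$
Then $\|u\|,\|u'\|\le1$ and $\|\tilde Lu\|,\|L'u'\|\le\tau$. Lemma 7 gives $\|Du\|\le4r$, and hence $\|h\|\le6$. Exact anticommutation gives $\|D'u'\|\le r$ and $\|h'\|\le2$. For large $r$ it follows that
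$$\|(1-Q)u\|\le\frac4{J-1},\qquad\|(1-Q)u'\|\le\frac1J. \tag{13}$$

Let $\Delta=(\tilde L/\tau-i)^{-1}-(L'/\tau-i)^{-1}$. Then
$$\langle f',\Delta f\rangle=\langle f',u\rangle-\langle u',f\rangle=r^{-1}\langle u',(D'-D)u\rangle+\langle h',u\rangle-\langle u',h\rangle.$$
The first term on the right is $O(a/r)$. By (13), replacing $u,u'$ by $Qu,Qu'$ in the other two costs at most $14/(J-1)$. Since $Q$ commutes with $K'$,
$$\langle h',Qu\rangle-\langle Qu',h\rangle=\langle h',Q\,\tau(\tilde R_\tau-R'_\tau)h\rangle.$$
Thus
$$\|\Delta\|\le C\frac ar+\frac{14}{J-1}+12\,\|Q\,\tau(\tilde R_\tau-R'_\tau)\|.$$
By (12), and because $J$ is arbitrary, $\|\Delta\|\to0$ in probability.

**Step 4: conclusion.** By Stone–Weierstrass, $\|\phi(\tilde L/\tau)-\phi(L'/\tau)\|\to0$ in probability for every $\phi\in C_c(\mathbb R)$. Choose $\phi_1\in C_c(\mathbb R)$ equal to $1$ on the support of $\phi$.

When $\|\phi_1(\tilde L/\tau)-\phi_1(L'/\tau)\|<1$, the operator $\phi_1(L'/\tau)$ is injective on the range of $\phi(\tilde L/\tau)$. In that case
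$$|\operatorname{Tr}\phi(\tilde L/\tau)-\operatorname{Tr}\phi(L'/\tau)|\le2\operatorname{rank}\phi_1(L'/\tau)\ \|\phi(\tilde L/\tau)-\phi(L'/\tau)\|.$$
The rank is tight by Step 2, so the left side tends to zero in probability. The two eigenvalue processes therefore have the same limit. That limit almost surely has no point at $\pm t$, and the formula for the gap follows. ∎
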